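\documentclass[12pt, a4paper]{amsart}
\usepackage[hmargin=30mm, vmargin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}

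\begin{document}

\title[Ray bundles and boundary actions for buildings]{Geodesic ray bundles and hyperfinite boundary actions for buildings of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marquis proved that in a locally finite hyperbolic building, two geodesic ray bundles with the same direction differ by a finite set, and deduced that certain boundary actions are hyperfinite. We determine exactly which buildings have this finiteness property; all of them are hyperbolic. We then show that hyperfiniteness nevertheless holds in every type: if a discrete group acts properly on a locally finite building, then its action on the combinatorial bordification has finite Borel asymptotic dimension and is hyperfinite. It follows, for instance, that every finitely generated Coxeter group acts hyperfinitely on the visual boundary of its Davis complex.
\end{abstract}

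\maketitle

\section{Introduction}

Huang, Sabok and Shinko (\cite{HSS20}) asked whether two geodesic ray bundles with the same direction in a proper cocompact hyperbolic space must agree up to a finite set. This property was their tool for showing that boundary actions are \emph{hyperfinite}, meaning that the orbit relation is an increasing union of Borel equivalence relations with finite classes. The property can fail (\cite{Tou18}), but Marquis (\cite{Mar19}) established it for locally finite hyperbolic buildings. He concluded that a group acting cocompactly on such a building, and freely on its chambers, has a hyperfinite boundary action.

Hyperfiniteness has since been proved for the boundary actions of all hyperbolic groups by Marquis and Sabok (\cite{MS20}), and Naryshkin and Vaccaro (\cite{NV25}) showed that these actions have finite Borel asymptotic dimension. For non-hyperbolic spaces, the closest results that we know are due to Oyakawa and concern Roller boundaries of CAT(0) cube complexes. He treats virtually special actions with finitely many orbits of hyperplanes (\cite{Oya26a}), and a class of actions on products of uniformly locally finite trees which includes the proper ones (\cite{Oya26b}). The second result rests on the theorem of Shinko, Weilacher and Yu that commuting bounded-to-one Borel maps generate a hyperfinite relation (\cite{SWY26}). For proper actions on general locally finite buildings, L\'ecureux (\cite{Lec10}) proved that the action on the combinatorial boundary is amenable. This only gives hyperfiniteness outside a null set for each measure.

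Our aim is to extend both results of \cite{Mar19} to buildings of arbitrary type. Let $X$ be a building of finite rank, identified with its Davis realisation, with set of chambers $X^{(0)}$ and visual boundary $\partial X$. For $x\in X^{(0)}$ and $\eta\in\partial X$, the \emph{geodesic ray bundle} $\Geo(x,\eta)$ is the union of the infinite minimal galleries from $x$ that are at bounded Hausdorff distance from the ray $[x,\eta)$. We call $\eta$ a \emph{visibility point} if, in each apartment $A$ with $\eta\in\partial A$, it is joined by a geodesic line to every other point of $\partial A$.

\begin{thmintro}\label{thm:A}
Let $X$ be a building, not necessarily locally finite.
\begin{enumerate}
\item If $\eta\in\partial X$ is a visibility point, then $\Geo(x,\eta)\sd\Geo(y,\eta)$ is bounded for all $x,y\in X^{(0)}$.
\item The set $\Geo(x,\eta)\sd\Geo(y,\eta)$ is bounded for all $x,y,\eta$ if and only if $X$ is hyperbolic.
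\item It is finite for all $x,y,\eta$ if and only if $X$ is hyperbolic and each panel lying on an unbounded wall is contained in only finitely many chambers.
\end{enumerate}
\end{thmintro}

The approach through ray bundles is thus confined to hyperbolic buildings. Our main result shows that hyperfiniteness is not. It concerns the \emph{combinatorial bordification} $\CCC_1(X)$ of Caprace and L\'ecureux (\cite{CL11}; see Section~\ref{sec:prelim} for the definitions).

\begin{thmintro}\label{thm:B}
Let $G$ be a group acting on a locally finite building $X$. Let $\Omega$ be $\CCC_1(X)$ or, more generally, a standard Borel $G$-space with an equivariant Borel map to $\CCC_1(X)$.
\begin{enumerate}
\item If the chamber stabilisers are finite, then the action of $G$ on $\Omega$ is hyperfinite, and its Borel asymptotic dimension is bounded in terms of the type of $X$. This dimension equals the asymptotic dimension of $G$ when the action on $\Omega$ is free.
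\item If $G$ is countable and the chamber stabilisers have finite orbits in $\Omega$, then the action of $G$ on $\Omega$ is hyperfinite.
\item If $G$ is a closed subgroup of $\Aut(X)$, then its orbit relation on $\Omega$ is Borel reducible to a hyperfinite relation.
\end{enumerate}
\end{thmintro}

No cocompactness is required. The theorem applies, for example, to lattices of exotic affine buildings, and to Kac--Moody groups over finite fields acting on the product of their two buildings.

To return to the visual boundary, recall from \cite{Mar19} that each $\eta\in\partial X$ determines a subset $\CCC_\eta$ of $\CCC_1(X)$, the chamber set of the transversal building at $\eta$.

\begin{corintro}\label{cor:C}
Let $G$ act with finite chamber stabilisers on a locally finite building $X$. Then $G$ acts hyperfinitely on the Borel set of all $\eta\in\partial X$ whose stabiliser has finitely many orbits in $\CCC_\eta$. In particular, the following actions are hyperfinite:
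\begin{enumerate}
\item the action of $G$ on $\partial X$, if $X$ is hyperbolic;
\item the action of $G$ on the set of chambers at infinity, if $X$ is affine;
\item the action of any finitely generated Coxeter group on the visual boundary of its Davis complex.
\end{enumerate}
\end{corintro}

By (2), every discrete subgroup of a semisimple group over a non-archimedean local field acts hyperfinitely on the full flag variety. Higher rank actions are mentioned as a motivation in \cite{SWY26}, and (2) should also be accessible from that paper by shifting sectors. Such commuting shifts are not available in a general building.

Corollary~\ref{cor:C} does not extend to the whole of $\partial X$ (Example~\ref{ex:P2}). We do not know whether hyperfiniteness persists for countable buildings that are not locally finite; this is left open in \cite{Oya26b} already for products of trees.

The proof of Theorem~\ref{thm:B} has two independent parts. In Section~\ref{sec:cocycle}, we attach to each point of $\CCC_1(X)$ a Busemann cocycle with values in $\ZZ^k$, such that a gallery along which the cocycle varies by at most $R$ has diameter $O(R+1)$. This is a quantitative version, based at infinity, of the arguments by which Dranishnikov--Januszkiewicz (\cite{DJ99}) and Dymara--Schick (\cite{DS09}) bound the asymptotic dimension of Coxeter groups and of buildings. In Section~\ref{sec:graphs}, we show that such a cocycle forces finite Borel asymptotic dimension. Like \cite{Ber23} and \cite{SWY26}, we feed a Borel colouring to a fast local algorithm. The new point is to colour, instead of points, the connected components of preimages of large cubes of $\ZZ^k$. This lets us run an algorithm on $\ZZ^k$ although neither $\ZZ^k$ nor $\NN^k$ acts.

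\section{Preliminaries}\label{sec:prelim}

\subsection{Buildings and their walls}
The facts in this paragraph can be found in \cite{AB08} and \cite[\S 2]{Mar19}; for CAT(0) spaces, see \cite{BH99}.

Let $X$ be a building of type $(W,S)$, with $S$ finite, equipped with its complete apartment system. Automorphisms of $X$ are allowed to permute the types. We identify chambers with their barycentres, and write $\delta$ for the Weyl distance, $d_{\Ch}$ for the gallery distance and $d$ for the CAT(0) metric. We view $W$ as the chamber set of its own Davis complex, so that $d_{\Ch}(u,w)$ is the word length $|u^{-1}w|$.

For a panel $\sigma$, let $\St(\sigma)$ be the set of chambers containing $\sigma$; the building is {\bf locally finite} if all these sets are finite. The {\bf projection} $\proj_\sigma(c)$ of a chamber $c$ is the chamber of $\St(\sigma)$ closest to $c$. By the {\bf gate property}, it lies on a minimal gallery from $c$ to any given chamber of $\St(\sigma)$.

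Apartments are closed, convex, proper and cocompact, and $X$ is hyperbolic if and only if its apartments are. For a chamber $x$ of an apartment $A$, the retraction $\rho_{A,x}\co X\to A$ is $1$-Lipschitz, preserves minimal galleries from $x$, and is an isomorphism on each apartment containing $x$.

The walls of an apartment form a locally finite family of closed convex sets, and a geodesic that meets a wall twice is contained in it. The complement of a wall has two components, its {\bf sides}, and both are convex. A gallery in an apartment is minimal exactly when it crosses no wall twice.

An infinite minimal gallery is called a {\bf combinatorial geodesic ray} (CGR). It is a CGR {\bf to $\eta\in\partial X$} if it is at bounded Hausdorff distance from a geodesic ray towards $\eta$. Let $\AAA_\eta$ be the set of apartments $A$ with $\eta\in\partial A$. Every geodesic ray or CGR to $\eta$ lies in some $A\in\AAA_\eta$, and $[x,\eta)\subseteq A$ whenever $x\in A\in\AAA_\eta$.

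Let $A\in\AAA_\eta$. We call a wall $m$ of $A$ {\bf parallel} if $\eta\in\partial m$, and {\bf transverse} otherwise. In the second case, the convex function $d(\cdot,m)$ tends to infinity along rays towards $\eta$. Hence all geodesic rays and CGRs to $\eta$ in $A$ end up in the same side of $m$. We denote this side by $m^+$ and the other one by $m^-$.

For a chamber $x$ of $A$, the ray $[x,\eta)$ crosses the transverse walls $m$ with $x\in m^-$, and meets no other wall. Joining by minimal galleries the successive chambers through whose interior it passes, we get a CGR from $x$ to $\eta$ that covers $[x,\eta)$ and crosses exactly the same walls. Such a CGR is called {\bf straight}.

\subsection{Colouring the walls}\label{subsec:colour}
By Selberg's lemma, $W$ has a torsion-free subgroup of finite index. As $W$ is finitely generated, we may take it to be characteristic. We fix the corresponding finite quotient $\pi\co W\to F$. The {\bf colour} of a wall $m$ of the Davis complex of $W$ is $\pi(t_m)$, where $t_m$ is the reflection in $m$. If $m\neq m'$ have the same colour, then $t_mt_{m'}$ is a nontrivial element of $\ker\pi$, so it has infinite order and fixes no point. Thus \emph{distinct walls of the same colour are disjoint} (compare \cite{DJ99}).

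\subsection{The combinatorial bordification}\label{subsec:bord}
The map $c\mapsto(\proj_\sigma(c))_\sigma$ embeds $X^{(0)}$ in the product of the discrete sets $\St(\sigma)$, and $\CCC_1(X)$ is the closure of its image (\cite{CL11}). It is compact and metrisable when $X$ is locally finite. A sequence of chambers of an apartment converges if it eventually stays in one side of each wall of that apartment, and these sides determine the limit.

All straight CGRs from $x$ to $\eta$ converge to the same point $\xi_{x,\eta}\in\CCC_1(X)$. We set $\CCC_\eta:=\{\xi_{x,\eta}\mid x\in X^{(0)}\}$. We will use two results from \cite[\S 3]{Mar19}: the set $\CCC_\eta$ is finite if $X$ is hyperbolic and locally finite, and it is a singleton if no wall of any apartment has $\eta$ in its boundary.

\subsection{Borel equivalence relations}
Let $\rho$ be a Borel metric on a standard Borel space, with the value $\infty$ allowed. Assume that $\rho$ is {\bf proper}, in the sense that balls of finite radius are finite. Its {\bf Borel asymptotic dimension} is the least $n$ such that, for each $r$, there is a Borel equivalence relation with classes of uniformly bounded diameter for which every ball of radius $r$ meets at most $n+1$ classes. For an action of a countable group $G$, one uses the metric induced on the orbits by a proper right-invariant metric on $G$.

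\begin{theorem}[{\cite[Theorems~1.1, 1.7 and 1.10]{CJMST23}}]\label{thm:CJMST}\leavevmode
\begin{enumerate}
\item If the Borel asymptotic dimension of $\rho$ is finite, then it equals the usual asymptotic dimension of $\rho$, and the relation $\{\rho<\infty\}$ is hyperfinite.
\item If $\rho_1\geq\rho_2\geq\cdots$ are proper Borel metrics of finite Borel asymptotic dimension, then $\bigcup_n\{\rho_n<\infty\}$ is hyperfinite.
\end{enumerate}
\end{theorem}

We also recall that a Borel graph whose degrees are less than $N$ has a proper Borel colouring with $N$ colours (\cite[4.6]{KST99}). The Lusin--Novikov theorem will be used without mention to see that sets defined by quantifying over paths in a locally finite Borel graph are Borel.

\begin{lemma}\label{lem:descent}
Let $E'$ and $E$ be countable Borel equivalence relations on $\Omega'$ and $\Omega$. Let $\Omega'\to\Omega$ be a Borel map with a Borel section, such that the preimage of each $E$-class is a union of finitely many $E'$-classes. If $E'$ is hyperfinite, then so is $E$.
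\end{lemma}
\begin{proof}
The pull-back of $E'$ by the section is a hyperfinite subrelation of $E$ with finitely many classes in each $E$-class. By \cite[Proposition~1.3(vii)]{JKL02}, a countable Borel equivalence relation with such a subrelation is hyperfinite.
\end{proof}

\section{Geodesic ray bundles in arbitrary buildings}

In this section we prove Theorem~\ref{thm:A}. We begin by describing ray bundles in terms of walls, with arguments close to those of \cite[\S\S 3--4]{Mar19}.

\begin{lemma}\label{lem:geo}
Let $x,z$ be chambers of an apartment $A\in\AAA_\eta$. The following are equivalent:
\begin{enumerate}
\item $z\in\Geo(x,\eta)$;
\item $z\in m^+$ for every transverse wall $m$ of $A$ with $x\in m^+$;
\item a minimal gallery from $x$ to $z$, followed by a straight CGR from $z$ to $\eta$, is a CGR.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (1). The retraction $\rho_{A,x}$ fixes $z$ and $[x,\eta)$, so it maps a CGR from $x$ to $\eta$ through $z$ to such a CGR contained in $A$. The latter ends up in $m^+$ and crosses $m$ at most once, which gives (2). A wall crossed twice by the gallery in (3) would be a transverse wall $m$ with $z\in m^-$ and $x\in m^+$, so (2) implies (3). Clearly (3) implies (1).
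\end{proof}

\begin{prop}\label{prop:vis}
If $\eta$ is a visibility point, then $\Geo(x,\eta)\setminus\Geo(y,\eta)$ is bounded for all $x,y\in X^{(0)}$.
\end{prop}
\begin{proof}
By induction on $d_{\Ch}(x,y)$, we may assume that $x$ and $y$ share a panel $\sigma$. Fix $A_0\in\AAA_\eta$ containing $x$, and let $m_0$ be its wall through $\sigma$.

Let $z\in\Geo(x,\eta)\setminus\Geo(y,\eta)$. Choose $A\in\AAA_\eta$ containing $x$ and $z$, and a straight CGR $(z_n)_{n\geq0}$ from $z$ to $\eta$ in $A$. By Lemma~\ref{lem:geo}, we have $d_{\Ch}(x,z_n)=d_{\Ch}(x,z)+n$. By the gate property, $d_{\Ch}(y,z_n)-d_{\Ch}(x,z_n)$ depends only on $\proj_\sigma(z_n)$. If this projection were constant, we would get $d_{\Ch}(y,z_n)=d_{\Ch}(y,z)+n$ for all $n$, and hence $z\in\Geo(y,\eta)$. So $(z_n)$ crosses the wall $m_1$ of $A$ through $\sigma$. Thus $m_1$ is transverse and $z\in m_1^-$, and Lemma~\ref{lem:geo} gives $x\in m_1^-$.

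The isomorphism $\rho_{A_0,x}\co A\to A_0$ fixes $[x,\eta)$ and maps $m_1$ to $m_0$. Therefore $m_0$ is transverse, and both $x$ and $\rho_{A_0,x}(z)$ belong to the closed convex set
$$D:=\overline{m_0^-}\cap\bigcap\big\{\overline{m^+}\ \big|\ \text{$m$ a transverse wall of $A_0$ with $x\in m^+$}\big\}.$$
Since $\rho_{A_0,x}$ preserves distances from $x$, it suffices to show that $D$ is bounded.

Otherwise, as $A_0$ is proper, $D$ contains a ray $[x,\eta')$. We have $\eta'\neq\eta$ because $D$ misses $m_0^+$. Let $\ell$ be a geodesic line of $A_0$ from $\eta'$ to $\eta$. The ray $[x,\eta')$ crosses infinitely many walls, so it crosses a wall $m$ disjoint from $[x,\ell(0)]$. Then $\ell(0)$ is on the same side of $m$ as $x$, while $\ell(-t)$ is on the other side for large $t$. By convexity, $\ell(t)$ stays on the side of $x$ for $t\geq0$, and $d(\ell(t),m)\to\infty$. Hence $m$ is transverse and $x\in m^+$. But then $[x,\eta')\subseteq\overline{m^+}$ does not cross $m$, a contradiction.
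\end{proof}

\begin{prop}\label{prop:flat}
If $X$ is not hyperbolic, then $\Geo(x,\eta)\setminus\Geo(y,\eta)$ is unbounded for some $x,y\in X^{(0)}$ and $\eta\in\partial X$.
\end{prop}
\begin{proof}
Let $A$ be an apartment. By the flat plane theorem (\cite[III.H.1.5]{BH99}), it contains a Euclidean plane $P$. The intersection of $P$ with a wall is an affine subspace of $P$. As the sides of a wall are convex, each wall either misses $P$, contains $P$, or \emph{cuts} $P$ along a line into two half-planes lying on opposite sides. Some wall cuts $P$, for otherwise $P$ would lie in a single closed chamber. Lines with different directions meet, so by \S\ref{subsec:colour} the cutting walls determine only finitely many directions. These divide the circle $\partial P$ into finitely many open arcs.

Let $I$ be one of these arcs, let $\eta\in I$, and let $\eta'$ be an endpoint of $I$. All cutting walls are transverse with respect to $\eta$. Let $m_0$ be a cutting wall whose line has $\eta'$ as an endpoint, and choose $p\in P\cap m_0^-$ on no cutting wall. Let $x$ be a chamber of $A$ containing $p$, and let $y$ be a chamber of $A$ in $m_0^+$.

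Let $z$ be any chamber of $A$ meeting $[p,\eta')$. This ray lies in $m_0^-$, so $z\notin\Geo(y,\eta)$ by Lemma~\ref{lem:geo}. Now let $m$ be a transverse wall with $x\in m^+$. It does not contain $P$, so $p\in m^+$. Thus $m^+\cap P$ is either $P$, or an open half-plane containing $p$ and having the closure of $I$ in its boundary at infinity. In both cases $[p,\eta')\subseteq m^+$, and so $z\in m^+$. Lemma~\ref{lem:geo} gives $z\in\Geo(x,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assertion (1) is Proposition~\ref{prop:vis}. In a proper hyperbolic space, any two boundary points are joined by a line (\cite[III.H.3.2]{BH99}), so (2) follows from (1) and Proposition~\ref{prop:flat}. For (3), we may then assume that $X$ is hyperbolic.

Assume first that the condition on panels holds, and fix $\eta$. Let $z,z'$ be consecutive chambers of a CGR to $\eta$, and suppose that their common panel $\sigma$ has infinite star. In an apartment containing this CGR, the wall $m$ through $\sigma$ is bounded, hence transverse, and $z'\in m^+$. A straight CGR from $z$ to $\eta$ also ends up in $m^+$, so $z'$ is the $\sigma$-coordinate of $\xi_{z,\eta}$. It follows that each chamber has only finitely many possible successors on CGRs to $\eta$. Bounded subsets of $\Geo(x,\eta)$ are therefore finite, and we conclude by (2).

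Conversely, let $\sigma$ be a panel with infinite star on an unbounded wall $m$ of an apartment $A$. Let $\eta\in\partial m$, let $\alpha$ be a half-apartment of $A$ bounded by $m$, and let $x$ be the chamber of $\alpha$ containing $\sigma$. Let $y\neq x$ be a chamber of $\alpha$ through whose interior $[x,\eta)$ passes. For each $z\in\St(\sigma)\setminus\{x\}$, some apartment $A'$ contains $\alpha$ and $z$ (\cite[Exercise~5.83(a)]{AB08}). The only wall of $A'$ separating $x$ from $z$ is the parallel wall $m$, so $z\in\Geo(x,\eta)$. On the other hand, a wall of $A'$ separating $x$ from $y$ is transverse, with $y$ in its positive side and $x,z$ in its negative side. So $z\notin\Geo(y,\eta)$, and the symmetric difference is infinite.
\end{proof}

\section{A vector-valued Busemann cocycle}\label{sec:cocycle}

From now on, $X$ is locally finite, and we fix a chamber $o$. Let $F$ be as in \S\ref{subsec:colour} and set $k:=|F|$. We equip $\ZZ^F\cong\ZZ^k$ with its standard basis $(e_f)_{f\in F}$, the supremum norm $\|\cdot\|$, and the action of $\Sym(F)$ permuting the coordinates. The goal of this section is the following.

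\begin{prop}\label{prop:cocycle}
There are a constant $C\in\NN$ and maps $b_\xi\co X^{(0)}\times X^{(0)}\to\ZZ^F$, for $\xi\in\CCC_1(X)$, with the following properties.
\begin{enumerate}
\item For all chambers $x,y,z$, we have $b_\xi(x,z)=b_\xi(x,y)+b_\xi(y,z)$ and $\|b_\xi(x,y)\|\leq d_{\Ch}(x,y)$, and the map $\xi\mapsto b_\xi(x,y)$ is continuous.
\item For all $g\in\Aut(X)$ and $\xi\in\CCC_1(X)$, there is $\tau\in\Sym(F)$ such that $b_{g\xi}(gx,gy)=\tau b_\xi(x,y)$ for all $x,y$.
\item If $(x_0,\dots,x_n)$ is a gallery with $\|b_\xi(x_0,x_i)\|\leq R$ for all $i$, then $d_{\Ch}(x_0,x_n)\leq C(R+1)$.
\end{enumerate}
\end{prop}

For $w\in W$, let $\nu(w)\in\ZZ^F$ be the vector whose $f$-coordinate is the number of walls of colour $f$ separating $1$ from $w$.

\begin{lemma}\label{lem:trees}
Let $w_0,\dots,w_n\in W$ satisfy $d_{\Ch}(w_{i-1},w_i)\leq1$ and $\|\nu(w_i)-\nu(w_0)\|\leq R$ for all $i$. Then $d_{\Ch}(w_0,w_n)\leq3kR$.
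\end{lemma}
\begin{proof}
The walls of colour $f$ are pairwise disjoint, so they are the edges of a tree whose vertices are the components of their complement. Root this tree at the component of $1$. The component of $w$ then has depth $\nu(w)_f$. The sequence $(w_i)$ defines a path in the tree, which must visit the last common ancestor of its endpoints. This ancestor has depth at least $\nu(w_0)_f-R$. Hence the endpoints are at distance at most $R+2R$, that is, at most $3R$ walls of colour $f$ separate $w_0$ from $w_n$. Now sum over $f$.
\end{proof}

Let $\leq$ be the right weak order: $u\leq w$ if $|u|+|u^{-1}w|=|w|$. In that case, $u^{-1}w$ is a {\bf suffix} of $w$. Dyer and Hohlweg proved that $W$ contains a finite {\bf Garside shadow} (\cite[Theorem~1.1 and Corollary~1.2]{DH16}). This is a finite set $U\supseteq S$ which contains all suffixes of its elements, as well as the least upper bound of each of its subsets that is bounded above in $W$. The map $p$ in the next proof is a version of the voracious projection of \cite{OP22}; see also \cite{Dos25}.

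\begin{lemma}\label{lem:meet}
There is $\kappa\in\NN$ with the following property. For all $w\in W$ and $r\in\NN$, there is $v\in W$ with $d_{\Ch}(v,w)\leq\kappa r$ such that $v\leq u$ whenever $d_{\Ch}(u,w)\leq r$.
\end{lemma}
\begin{proof}
Let $\kappa$ be the maximal length of an element of $U$. The set $\{a\in U\mid a\leq w^{-1}\}$ has a greatest element, and $a\mapsto wa$ is an order-reversing bijection from the interval $[1,w^{-1}]$ to the interval $[1,w]$. Hence the set
$$\{u\leq w\mid w^{-1}u\in U\}$$
has a least element $p(w)$. Clearly $d_{\Ch}(p(w),w)\leq\kappa$.

For $s\in S$ we have $p(w)\leq ws$: this is obvious if $w\leq ws$, and follows from $s\in U$ if $ws\leq w$. In the second case, $(ws)^{-1}p(w)$ is a suffix of $w^{-1}p(w)$, so it lies in $U$, and hence $p(ws)\leq p(w)$. Thus $p$ preserves the order.

If $(w=u_0,u_1,\dots,u_j)$ is a gallery, it follows inductively that $p^{i}(w)\leq p(u_{i-1})\leq u_{i}$ for $1\leq i\leq j$. So $v:=p^r(w)$ has the required properties.
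\end{proof}

For $c,x\in X^{(0)}$, set $h_c(x):=\nu(\delta(c,x))$.

\begin{lemma}\label{lem:fibre}
Let $c\in X^{(0)}$ and $R\in\NN$, and let $(x_0,\dots,x_n)$ be a gallery such that $\|h_c(x_i)-h_c(x_0)\|\leq R$ for all $i$. Then $d_{\Ch}(x_0,x_n)\leq(2\kappa+1)(3kR+1)$.
\end{lemma}
\begin{proof}
Set $w_i:=\delta(c,x_i)$ and $r:=3kR+1$. By Lemma~\ref{lem:trees}, $d_{\Ch}(w_0,w_i)\leq r-1$ for all $i$. Let $v$ be given by Lemma~\ref{lem:meet} for $w_0$ and $r$.

Let $y$ be a chamber with $v\leq\delta(c,y)$. An apartment containing $c$ and $y$ contains all minimal galleries between them, and $\delta(c,\cdot)$ identifies its chambers with $W$. So there is a unique chamber $\hat y$ that lies on a minimal gallery from $c$ to $y$ and satisfies $\delta(c,\hat y)=v$. Moreover, $d_{\Ch}(\hat y,y)=d_{\Ch}(v,\delta(c,y))$.

Let $z_i$ be the projection of $c$ on the common panel of $x_{i-1}$ and $x_i$. Then $\delta(c,z_i)$ is within distance $r$ of $w_0$, so $\hat z_i$ is defined. The gate property gives $\hat x_{i-1}=\hat z_i=\hat x_i$. Hence $\hat x_0=\hat x_n$, and
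$$d_{\Ch}(x_0,x_n)\leq d_{\Ch}(w_0,v)+d_{\Ch}(v,w_n)\leq(2\kappa+1)r.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cocycle}]
For a chamber $c$, let $\tau_c\in\Sym(F)$ be the map $f\mapsto\pi(\delta(c,o))^{-1}f\,\pi(\delta(c,o))$, and set
$$b_c(x,y):=\tau_c\big(h_c(y)-h_c(x)\big),\qquad u_c(x):=\delta(c,o)^{-1}\delta(c,x).$$
Let $x\neq y$ be $s$-adjacent chambers with common panel $\sigma$. Set $\epsilon:=1$, $-1$ or $0$ according to whether $\proj_\sigma(c)$ is $x$, $y$ or neither. Then
$$u_c(y)=u_c(x)s^{\epsilon}\qquad\text{and}\qquad b_c(x,y)=\epsilon\, e_{\pi(u_c(x)su_c(x)^{-1})}.$$
Since $u_c(o)=1$, these formulas show that for arbitrary fixed $x,y$, the vector $b_c(x,y)$ is determined by the projections of $c$ on finitely many panels, namely those crossed by a gallery from $o$ through $x$ to $y$. Therefore $c\mapsto b_c(x,y)$ extends to a locally constant function $\xi\mapsto b_\xi(x,y)$ on $\CCC_1(X)$.

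The relations in (1) hold when $\xi$ is a chamber, and so does (3), by Lemma~\ref{lem:fibre}. Each instance involves finitely many values of $b_\xi$, so they hold for all $\xi$.

Let $g\in\Aut(X)$. There is an automorphism $\theta$ of $(W,S)$ with $\delta(gc,gx)=\theta(\delta(c,x))$ for all $c,x$. As $\ker\pi$ is characteristic, $\theta$ permutes the colours. This proves (2) when $\xi$ is a chamber. In general, take chambers $c_n\to\xi$ and pass to a subsequence on which $\tau$ is constant.
\end{proof}

Since the stars of $X$ need not have bounded size, its balls may grow arbitrarily fast. The next lemma shows that this will not matter.

\begin{lemma}\label{lem:growth}
Let $X_q$ be the set of chambers that are joined to $o$ by a gallery crossing only panels $\sigma$ with $|\St(\sigma)|\leq q$. At most $(1+q|S|)^n$ chambers of $X_q$ are within gallery distance $n$ of $o$.
\end{lemma}
\begin{proof}
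Let $y\in X_q$, and let $\sigma$ be a panel crossed by a \emph{minimal} gallery from $o$ to $y$. It suffices to show that $|\St(\sigma)|\leq q$. As $\proj_\sigma(o)\neq\proj_\sigma(y)$, there is a panel $\sigma'$ with $|\St(\sigma')|\leq q$ on whose star $\proj_\sigma$ is not constant. The projection of a residue on a residue is again a residue (\cite[Lemma~5.36]{AB08}), so $\proj_\sigma(\St(\sigma'))=\St(\sigma)$.
\end{proof}

\section{Borel asymptotic dimension of labelled graphs}\label{sec:graphs}

This section does not involve buildings, and $k\geq0$ is arbitrary. We write $B(R)$ for the cube $\{v\in\ZZ^k\mid\|v\|\leq R\}$, and $\log^*N$ for the number of times that $\log_2$ must be applied to $N$ to reach a value at most $1$.

A {\bf $\ZZ^k$-labelled graph} consists of a standard Borel space $Z$ and a Borel set of {\bf edges} $\EEE\subseteq Z\times B(a)\times Z$, for some integer $a\geq1$. We require that $(z,0,z)\in\EEE$ for all $z$, and that $(z',-v,z)\in\EEE$ whenever $(z,v,z')\in\EEE$. A {\bf path} is a sequence of edges $(z_{i-1},v_i,z_i)_{1\leq i\leq n}$. Its {\bf label} is $v_1+\dots+v_n$, and its {\bf amplitude} is $\max_i\|v_1+\dots+v_i\|$. A {\bf clique} is a set of pairwise adjacent vertices.

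Let $K(z,R)$ be the set of pairs $(v,z')$ such that some path from $z$ to $z'$ has label $v$ and amplitude at most $R$. We call the graph {\bf tame} if there is a function $V\co\NN\to\NN$ with
$$|K(z,R)|\leq V(R)\quad\text{for all $z$ and $R$,}\qquad\text{and}\qquad\log^*V(R)=o(R).$$
A tame graph has degree at most $V(a)$, so its path metric is proper and Borel.

\begin{theorem}\label{thm:tame}
The path metric of a tame $\ZZ^k$-labelled graph has Borel asymptotic dimension less than $(k+1)4^k$.
\end{theorem}

We need the classical algorithm of Cole--Vishkin and Goldberg--Plotkin--Shannon (\cite{CV86,GPS88}), whose short proof we include. Call a colouring of $\ZZ^k$ {\bf $a$-proper} if distinct points at distance at most $a$ have distinct colours. An {\bf $a$-net} is a maximal subset of $\ZZ^k$ whose points are at mutual distances greater than $a$.

\begin{lemma}\label{lem:CV}
Given $k$ and $a$, there is $N_0$ such that the following holds for all $N$. To each $a$-proper colouring $\chi\co\ZZ^k\to\{1,\dots,N\}$ one can assign an $a$-net $M(\chi)$, equivariantly under translations, so that whether $v\in M(\chi)$ depends only on the restriction of $\chi$ to $v+B(t)$, where $t:=a(2\log^*N+N_0)$.
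\end{lemma}
\begin{proof}
Write the colours as binary words of length $\lceil\log_2N\rceil$. Recolour $v$ by recording, for each nonzero $u\in B(a)$, the first position at which $\chi(v)$ and $\chi(v+u)$ differ, together with the digit of $\chi(v)$ in that position. The new colours of $v$ and $v+u$ differ in their $u$-entry, so the new colouring is $a$-proper. It uses at most $(2\lceil\log_2N\rceil)^{|B(a)|}$ colours. If $N$ exceeds a suitable $N_0$, two such steps leave at most $\log_2N$ colours. So after at most $2\log^*N$ steps, at most $N_0$ colours remain.

Now run through these colours in order, each time selecting all points of the current colour that are at distance greater than $a$ from all points selected before. The result is an $a$-net. Each of the at most $2\log^*N+N_0$ steps commutes with translations and only looks at distance $a$.
\end{proof}

We first treat graphs in which closed paths of small amplitude have label $0$.

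\begin{prop}\label{prop:aperiodic}
Given $k$, $a$ and a function $V$ with $\log^*V(R)=o(R)$, there is $R_0\in\NN$ with the following property. Let $(Y,\EEE)$ be a $\ZZ^k$-labelled graph with edge labels in $B(a)$, such that $|K(y,R)|\leq V(R)$ for all $y,R$, and such that every closed path of amplitude at most $2R_0$ has label $0$. Then there is a Borel equivalence relation on $Y$ whose classes have diameter less than $V(2a)$, and for which every clique meets at most $4^k$ classes.
\end{prop}
\begin{proof}
We have $\log^*\big(V(2R)|B(R)|\big)=o(R)$. So we can choose $R_0$ such that, for $N:=V(2R_0)|B(R_0)|$, the number $t$ of Lemma~\ref{lem:CV} satisfies
$$t+2a\leq R_0.$$

Define a graph on $Y\times B(R_0)$ by joining $(y,u+v)$ to $(y',v)$ whenever $(y,u,y')\in\EEE$ and $v,u+v\in B(R_0)$. We call its connected components \emph{boxes}. Each element of the box of $(y,v)$ has the form $(y',v-w)$ with $(w,y')\in K(y,2R_0)$. Hence a box has at most $V(2R_0)$ elements, and the set of boxes is a standard Borel space. Moreover, by the hypothesis on closed paths, $(y,v)$ and $(y,v')$ lie in different boxes when $v\neq v'$.

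Say that two distinct boxes \emph{conflict} if their projections to $Y$ meet. A box conflicts with fewer than $N$ others, so there is a Borel colouring of the boxes with $N$ colours in which conflicting boxes have different colours. Let $\chi_y(v)$ be the colour of the box of $(y,v)$. Then $\chi_y$ is injective on $B(R_0)$, and
\begin{equation}\label{eq:chi}
\chi_{y'}(v)=\chi_y(u+v)\quad\text{if $(y,u,y')\in\EEE$ and $v,u+v\in B(R_0)$.}
\end{equation}

Extend $\chi_y$ to $\ZZ^k$ with period $2R_0+1$ in each coordinate. This colouring is $a$-proper, and we set $M_y:=M(\chi_y)$. Since $t+2a\leq R_0$, Lemma~\ref{lem:CV} and \eqref{eq:chi} give
\begin{equation}\label{eq:M}
u+\big(M_{y'}\cap B(a)\big)\subseteq M_y\cap B(2a)\quad\text{for all $(y,u,y')\in\EEE$.}
\end{equation}
The set $M_y\cap B(a)$ is nonempty by maximality of $M_y$. Let $\mu(y)$ be its lexicographically least element; this is a Borel function of $y$.

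Call an edge $(y,u,y')$ \emph{good} if $\mu(y)=u+\mu(y')$, and consider the Borel equivalence relation generated by the good edges. A path of good edges from $y$ to $y'$ has label $\mu(y)-\mu(y')$, so all such paths have amplitude at most $2a$. Each class is thus a connected set with at most $V(2a)$ elements.

Finally, let $Q$ be a clique and fix $y\in Q$. For each $y'\in Q$, choose an edge $(y,u_{y'},y')$. By \eqref{eq:M}, the vector $u_{y'}+\mu(y')$ lies in $M_y\cap B(2a)$. This set has at most $4^k$ elements, as $B(2a)$ is covered by $4^k$ sets of diameter at most $a$. Suppose that $y',y''\in Q$ give the same vector, and let $(y',u,y'')$ be an edge. The triangle through $y,y',y''$ has amplitude at most $3a\leq2R_0$, so its label is $0$. Hence $u=u_{y''}-u_{y'}=\mu(y')-\mu(y'')$, and the edge is good. Therefore $Q$ meets at most $4^k$ classes.
\end{proof}

In general, we divide out the labels of short closed paths. For group actions, this step accounts for the point stabilisers.

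\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $(Z,\EEE)$ be tame and let $r\geq1$. Replace $\EEE$ by the set of all $(z,v,z')$ such that some path of length at most $2r$ from $z$ to $z'$ has label $v$. The new graph is tame, since its set $K(z,R)$ is contained in the old set $K(z,R+2ra)$, and the old balls of radius $r$ are now cliques. So it suffices to find, in any tame graph, a Borel equivalence relation with classes of uniformly bounded diameter for which each clique meets at most $(k+1)4^k$ classes.

For $n\in\NN$, let $L_n(z)\subseteq\RR^k$ be the span of the labels of the closed paths of length at most $n$ based at $z$. For fixed $n$, the Borel map $L_n$ takes finitely many values. If $z,z'$ are adjacent, then
\begin{equation}\label{eq:L}
L_n(z)\subseteq L_{n+2}(z').
\end{equation}
For a value $L$ of $L_n$, identify $\ZZ^k/(L\cap\ZZ^k)$ with $\ZZ^{k'}$, where $k'\leq k$, and write $v\mapsto\bar v$ for the quotient map. By reducing the labels, we make the subgraph induced on $Z_{n,L}:=\{z\mid L_n(z)=L\}$ into a $\ZZ^{k'}$-labelled graph.

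\smallskip\noindent
{\bf Claim.} \emph{There is $C_1\in\NN$, depending on $n$ and $L$, such that each path in $Z_{n,L}$ of reduced amplitude at most $R$ can be replaced by a path in $Z$ with the same endpoints, the same reduced label, and amplitude at most $C_1(R+1)$.}

\smallskip
Let $P\co\RR^k\to L$ be the orthogonal projection. At each $z\in Z_{n,L}$ there are closed paths of length at most $n$ whose labels form a basis of $L$. This basis lies in $B(na)$, so only finitely many bases occur. Follow the given path, and let $v$ denote the label accumulated so far. After each edge, insert copies of the closed paths at the current vertex, or of their reverses, so as to bring all coordinates of $Pv$ in the corresponding basis into $[0,1)$.

After each correction, $\|Pv\|\leq kna$. Hence $Pv$ is uniformly bounded before the next correction, and this correction needs a uniformly bounded number of edges. A completed correction does not change $\bar v$. So along the whole new path, $\|Pv\|$ is bounded by a constant and $\|\bar v\|$ by $R$ plus a constant. As $v-Pv$ is a linear function of $\bar v$, the claim follows.

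\smallskip
By the claim, the sets $K(z,R)$ of $Z_{n,L}$, and of all its induced subgraphs, have at most $V(C_1(R+1))$ elements. Let $R_0$ be given by Proposition~\ref{prop:aperiodic} for this function, for $k'$, and for a bound on the reduced edge labels. Choose $n^*\geq n+2$ such that $n^*\geq V(C_1(2R_0+1))$ for each of the finitely many values $L$ of $L_n$, and set
$$Y_{n,L}:=\{z\in Z\mid L_n(z)=L_{n^*}(z)=L\}\subseteq Z_{n,L}.$$

Consider a closed path in $Y_{n,L}$, based at $z$, of reduced amplitude at most $2R_0$. The claim replaces it by a closed path in $Z$ of amplitude at most $C_1(2R_0+1)$. Whenever a pair (accumulated label, vertex) occurs twice on this path, delete the part in between. We obtain a closed path at $z$ with the same label and of length less than $n^*$. Its label lies in $L_{n^*}(z)=L$, so the original path has reduced label $0$. Thus Proposition~\ref{prop:aperiodic} provides an equivalence relation on $Y_{n,L}$.

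Now set $n_0:=0$ and $n_{j+1}:=n_j^*$. The inclusions $L_{n_0}(z)\subseteq\dots\subseteq L_{n_{k+1}}(z)$ cannot all be strict, so the finitely many sets $Y_{n_j,L}$ with $0\leq j\leq k$ cover $Z$. By \eqref{eq:L}, there is no edge between $Y_{n_j,L}$ and $Y_{n_j,L'}$ for $L\neq L'$. Hence a clique meets at most $k+1$ of these sets. Shrink them to a Borel partition of $Z$, and take the union of the restricted equivalence relations. Its classes have uniformly bounded diameter, and each clique meets at most $(k+1)4^k$ of them.
\end{proof}

\begin{example}
Let $G=\Lambda\wr\ZZ^k$ with $\Lambda$ finite. Given a Borel action of $G$, label the edges of its Schreier graph, for the usual generators, by their images in $\ZZ^k$. This graph is tame, with $V(R)=|B(R)|\cdot|\Lambda|^{|B(R)|}$. So every Borel action of $G$ is hyperfinite. Free actions of $(\ZZ/2\ZZ)\wr\ZZ$ were treated in \cite{CJMST23}.
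\end{example}

\section{Boundary actions}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\omega\mapsto\xi(\omega)$ be the given map $\Omega\to\CCC_1(X)$, and let $k=|F|$ as in Section~\ref{sec:cocycle}. The group $G$ acts on the maps $b\co X^{(0)}\times X^{(0)}\to\ZZ^F$ by $(gb)(x,y):=b(g^{-1}x,g^{-1}y)$. By Proposition~\ref{prop:cocycle},
$$\widetilde\Omega:=\{(\omega,\tau b_{\xi(\omega)})\mid\omega\in\Omega,\ \tau\in\Sym(F)\}$$
is a standard Borel $G$-space. Its projection to $\Omega$ has fibres of size at most $k!$, and has the Borel section $\omega\mapsto(\omega,b_{\xi(\omega)})$. For $\tilde\omega=(\omega,b)\in\widetilde\Omega$, set $\beta(g,\tilde\omega):=b(o,g^{-1}o)$. Then
$$\beta(g'g,\tilde\omega)=\beta(g,\tilde\omega)+\beta(g',g\tilde\omega),$$
and $\beta$ vanishes on the stabiliser $H$ of $o$.

In cases (1) and (2), $G$ is countable and $H$ has finite orbits in $\Omega$ and in $\widetilde\Omega$. In case (3), $H$ is compact. So in all cases $H\backslash\Omega$ and $Z:=H\backslash\widetilde\Omega$ are standard Borel spaces, and the quotient maps have Borel sections (for compact groups, see \cite[\S 2.1 and Appendix~A]{Zim84}).

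Let $\Sigma\subseteq G$ be a finite symmetric set containing $1$, and put
$$\EEE_\Sigma:=\big\{\big(H\tilde\omega,\beta(g,\tilde\omega),Hg\tilde\omega\big)\ \big|\ \tilde\omega\in\widetilde\Omega,\ g\in H\Sigma H\big\}.$$
By the cocycle identity, $\EEE_\Sigma$ is symmetric, and all edges starting at a vertex can be obtained from any one of its representatives $\tilde\omega$. The edge then depends only on the coset $Hg$, and $H\Sigma H$ contains finitely many such cosets. So $(Z,\EEE_\Sigma)$ is a $\ZZ^k$-labelled graph.

We check that it is tame. Choose a gallery from $o$ to $go$ for each $g\in\Sigma$. Let $a\geq1$ bound the lengths of these galleries, and let $q$ bound the sizes of the stars of the panels that they cross. A path starting at $H\tilde\omega$, where $\tilde\omega=(\omega,b)$, is given by elements $g_1,\dots,g_n\in H\Sigma H$. Set $x_i:=(g_i\cdots g_1)^{-1}o$. After $i$ steps, the path is at $Hg_i\cdots g_1\tilde\omega$ and has label $b(o,x_i)$. In particular, its endpoint and its label are determined by $x_n$.

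Each $x_{i-1}$ is joined to $x_i$ by a translate of one of the chosen galleries, so $x_n\in X_q$. If the path has amplitude at most $R$, then $\|b(o,\cdot)\|\leq R+a$ along the resulting gallery from $o$ to $x_n$. Proposition~\ref{prop:cocycle}(3) then gives $d_{\Ch}(o,x_n)\leq C(R+a+1)$. By Lemma~\ref{lem:growth},
$$|K(H\tilde\omega,R)|\leq(1+q|S|)^{C(R+a+1)},$$
so the graph is tame and Theorem~\ref{thm:tame} applies to it.

Choose sets $\Sigma_1\subseteq\Sigma_2\subseteq\cdots$ as above with $G=\bigcup_nH\Sigma_nH$. Theorem~\ref{thm:CJMST}(2), applied to the corresponding path metrics, shows that the relation induced on $Z$ by the $G$-orbits is hyperfinite. At most $k!$ orbits of $\widetilde\Omega$ lie over each orbit of $\Omega$. By Lemma~\ref{lem:descent}, the relation induced on $H\backslash\Omega$ is therefore hyperfinite as well. The map $\Omega\to H\backslash\Omega$ reduces the orbit relation to it, which proves (3). In cases (1) and (2) this map is finite-to-one, so the orbit relation is itself hyperfinite.

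Assume finally that $H$ is finite, and let $\Sigma$ be as above. Theorem~\ref{thm:tame} gives a Borel equivalence relation on $(Z,\EEE_\Sigma)$ whose classes have diameter at most some $n\geq1$, and for which each ball of radius $1$ meets at most $(k+1)4^k$ classes. Pull it back to $\Omega$ by the map $\omega\mapsto H(\omega,b_{\xi(\omega)})$. The class of $\omega$ is contained in $(H\Sigma H)^n\omega$, and $(H\Sigma H)^n$ is finite. The image of $\Sigma\omega$ in $Z$ is covered by the balls of radius $1$ around the at most $k!$ vertices of the form $H(\omega,b)$. So $\Sigma\omega$ meets at most $(k+1)!\,4^k$ classes, and the Borel asymptotic dimension of the action is less than this number. The last assertion of (1) follows from Theorem~\ref{thm:CJMST}(1), as the orbits of a free action are isometric to $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
For each chamber $x$, the map $\eta\mapsto\xi_{x,\eta}$ is Borel. Indeed, the $\sigma$-coordinate of $\xi_{x,\eta}$ is $c$ if and only if, for all large rational $t$, the point of $[x,\eta)$ at time $t$ lies in the union of the closed chambers $y$ with $\proj_\sigma(y)=c$. As $G$ and $X^{(0)}$ are countable, the set $\partial_GX$ of all $\eta$ whose stabiliser has finitely many orbits in $\CCC_\eta$ is Borel, and so is
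$$\Omega:=\{(\eta,\xi)\mid\eta\in\partial_GX,\ \xi\in\CCC_\eta\}.$$
By Theorem~\ref{thm:B}, the diagonal action of $G$ on $\Omega$ is hyperfinite. The projection $\Omega\to\partial_GX$ has the Borel section $\eta\mapsto(\eta,\xi_{o,\eta})$, and only finitely many orbits lie over each orbit. Lemma~\ref{lem:descent} gives the first assertion.

If $X$ is hyperbolic, then each $\CCC_\eta$ is finite by \S\ref{subsec:bord}, whence (1). If $X$ is affine, identify each chamber at infinity with its barycentre $\eta\in\partial X$. No wall is parallel to $\eta$, so $\CCC_\eta$ is a singleton, whence (2).

For (3), let $X$ be the Davis complex of $G=W$ and let $\eta\in\partial X$. The point $\xi_{x,\eta}$ lies on the positive side of each transverse wall, and on the same side as $x$ of each parallel wall. Let $x,y$ be adjacent chambers, separated by the wall $m$. If $m$ is transverse, then $\xi_{x,\eta}=\xi_{y,\eta}$. If $m$ is parallel, then the reflection $t_m$ fixes $\eta$ and maps $\xi_{x,\eta}$ to $\xi_{y,\eta}$. So the stabiliser of $\eta$ is transitive on $\CCC_\eta$, and $\partial_GX=\partial X$.
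\end{proof}

We end with a standard example, which shows that the condition on $\eta$ in Corollary~\ref{cor:C} cannot be omitted, even for cocompact actions.

\begin{example}\label{ex:P2}
Let $G$ be a cocompact lattice in $\mathrm{PGL}_3(\QQ_p)$, and let $X$ be the Bruhat--Tits building. Then $\partial X$ contains the projective plane $\mathrm{PGL}_3(\QQ_p)/Q$, where $Q$ is a maximal parabolic subgroup. A nontrivial element of $G$ fixes only a null subset of this plane, so the action is essentially free. If it were hyperfinite, it would thus be amenable in the sense of Zimmer. Since $G$ is a lattice, this would force $Q$ to be amenable (\cite[\S 4.3]{Zim84}), whereas $Q$ surjects onto $\mathrm{PGL}_2(\QQ_p)$. Hence the action of $G$ on $\partial X$ is not hyperfinite.
\end{example}

\end{document}
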